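\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
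\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Art}{Art}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem*{Que}{Question}

\title[On the special values of rigid meromorphic cocycles]{On the special values of rigid meromorphic cocycles for definite quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a positive definite rational quadratic space that is isotropic at an odd prime $p$.
If $V$ has dimension $4$ and is nonsplit at $p$, we construct a rigid meromorphic cocycle, defined over a quadratic extension of $\Q_p$, with transcendental special values.
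The algebraicity conjecture of Darmon--Gehrmann--Lipnowski is therefore false for cocycles with coefficients in $\C_p$.
In this case, and in every dimension at least $5$, we also show that no cocycle with nonzero divisor has special values that are algebraic, obey Shimura reciprocity and have subpolynomial height.
The key input for the second result is that these cocycles have essential singularities on a Rapoport--Zink space.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Darmon and Vonk proposed in \cite{DV} that singular moduli for real quadratic fields should be the values of certain cohomology classes of $\SL_2(\Z[1/p])$, the \emph{rigid meromorphic cocycles}.
Darmon, Gehrmann and Lipnowski \cite{DGL} extended the proposal to rational quadratic spaces $(V,q)$ of any dimension $n\geq 3$ and signature $(r,s)$.
Their symmetric space $X_p$ is obtained from the quadric $Q$ of isotropic lines by removing all hyperplanes that are tangent at a $\Q_p$-rational point.
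A rigid meromorphic cocycle is a class of degree $s$ in the cohomology of a $p$-arithmetic group $\Gamma$, with values in the nonzero meromorphic functions on $X_p$, whose divisor is a Kudla--Millson divisor.
Such classes are constructed in \textit{loc.cit.}~in all definite signatures and in signatures $(3,1)$ and $(4,1)$.
The main conjecture there is that their values at special points are algebraic and lie in class fields of the reflex fields.

Put $V_p\coloneqq V\otimes\Q_p$, and call a four-dimensional space \emph{split at $p$} if $V_p$ is a sum of two hyperbolic planes.
Gehrmann and Sprehe \cite{GS} proved that cocycles exist in abundance for anisotropic spaces of this kind.
The numerical evidence for the conjecture in \cite{DV}, \cite{DGL} and \cite{GGM} also concerns spaces that are three-dimensional or split four-dimensional.
If such a space is definite, then $\Gamma\backslash X_p$ is a Shimura variety, and a suitably scaled cocycle $J$ is a modular function.
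Let $x$ be a special point, let $g$ run through the rational points of $\Spin(V)$, and let $\Ht(g)$ be the size of the matrix entries of $g$.
The values $J(gx)$ then have the basic properties of singular moduli:
\begin{enumerate}[(i)]
\item\label{P1} they are algebraic,
\item\label{P2} the Galois group permutes them according to Shimura's reciprocity law, and
\item\label{P3} their logarithmic Weil heights are $O(\log\Ht(g))$.
\end{enumerate}
The hope for a theory of complex multiplication on $X_p$ in all dimensions thus raises the following:
\begin{Que}
Do the special values of rigid meromorphic cocycles have these properties for any other quadratic space?
\end{Que}
We show that the answer is negative for all remaining definite spaces, that is, for $n\geq 5$ and for nonsplit spaces of dimension $4$.
Here $s=0$, so a cocycle is a $\Gamma$-invariant function on $X_p$.

Our first result is that \eqref{P1} can fail.
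Let $V$ be four-dimensional and nonsplit at $p$, for example
\[
q=x_1^2+x_2^2+x_3^2+a x_4^2
\]
with $a$ a positive quadratic nonresidue modulo $p$.
We construct an invertible $\Gamma$-invariant analytic function on $X_p$ whose special values generate a subgroup of infinite rank in $\C_p^\times/\Qbar^\times$ (see Theorem \ref{thm: transcendence}).
In particular, no scaling and no power makes these values algebraic.
The starting point is the description in \cite{GS} of $X_p$ as a twisted product of two upper half-planes.
The function is a quotient $\theta(z_1)/\theta'(z_2)$ of two conjugate theta functions, whose factors of automorphy cancel because they come from an elliptic curve over $\Q$.

Our second result is that \eqref{P1}, \eqref{P2} and \eqref{P3} never hold together.
Let $V$ be any of the remaining definite spaces, $J$ any cocycle with nonzero divisor, and $x$ any special point.
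We prove that if the values $J(gx)$ satisfy \eqref{P1} and \eqref{P2}, then there is a $\delta>0$ such that
\[
h(J(gx))\geq \Ht(g)^{\delta}
\]
for infinitely many $g$ (see Theorem \ref{thm: heights}; the precise form of \eqref{P2} is given in Section \ref{sec: reciprocity}).
This applies to the $p$-adic Borcherds products of \cite{DGL}.

The reason is geometric.
The space $X_p$ lies in the image of the period map of a Rapoport--Zink space $\cN$, and in the cases at hand it is strictly smaller than this image.
For split $V_p$ this was observed in \cite[Section 1.3]{DGL}.
We show that the divisor of $J$ accumulates inside $\cN$, so that $J$ is transcendental over the classical modular functions, which are meromorphic on all of $\cN$ (see Proposition \ref{pro: singular}).
This produces $n-1$ algebraically independent functions on a space of dimension $n-2$.
By \eqref{P2}, all Galois conjugates of their special values are again values on one compact set, and an auxiliary polynomial shows that their heights cannot all be small.
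This last step is in the tradition of Schneider's method and of the method of Bombieri--Pila (see \cite{BP}, and \cite{CCL} for a $p$-adic version).

Two limitations should be stated.
The function in Theorem \ref{thm: transcendence} has trivial divisor and is defined over a quadratic extension of $\Q_p$.
It refutes the conjecture when $X_p$ is taken over $\C_p$, as in \cite{Sprehe}, but it is not a cocycle over $\Q_p$, which is the convention of \cite{GS}.
Theorem \ref{thm: heights} holds in both conventions, but does not decide whether cocycles over $\Q_p$ satisfy \eqref{P1} alone.
Secondly, we prove nothing about indefinite spaces.

\medskip
\noindent\textbf{Notations}:
We fix an odd prime $p$ and an embedding $\Qbar\subseteq\C_p$, with $|p|=1/p$.
Analytic spaces are Berkovich spaces over $\C_p$.
We write $\BB^m(r)$ for the closed $m$-dimensional polydisc of radius $r$ and $\|\cdot\|_r$ for its Gauss norm.
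The absolute logarithmic Weil height is $h$, and $\A^p$ is the ring of finite adeles away from $p$.
The letters $c$ and $C$ denote positive constants that depend only on the fixed data and may change from line to line.

From now on $(V,q)$ is positive definite of dimension $n\geq4$, the space $V_p$ is isotropic, and $V$ is nonsplit at $p$ if $n=4$.
The bilinear form is normalized by $\langle v,v\rangle=2q(v)$.
For a line $\ell$, the hyperplane section of $Q$ orthogonal to it is $H_\ell$, so that
\[
X_p=Q\setminus\bigcup_{\xi\in Q(\Q_p)}H_\xi.
\]
If $\ell\subseteq V_p$ is anisotropic, put $\Delta_\ell\coloneqq H_\ell\cap X_p$.
Let $S\coloneqq\Spin(V)$ and fix a faithful matrix representation of $S$ over $\Q$.
For $g\in S(\Q)$, let $\Ht(g)$ be the maximum of $2$ and of the absolute values of the numerators and denominators of the entries of $g$.

\section{Local geometry}

\subsection{Auxiliary polynomials}
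Both theorems rest on the following two standard estimates.

\subsubsection{The box principle and the Schwarz lemma.}
\begin{Lem}\label{lem: siegel}
Let $L/\Q_p$ be a finite extension and $d\geq1$.
Suppose we are given finitely many tuples $(b_i,f_{i,0},\ldots,f_{i,d})$ of power series over $L$ that converge on $\BB^d(p)$ and are bounded by $1$ there, with $b_i\neq0$.
For every large integer $D$ there is a nonzero $P\in\Z[Y_0,\ldots,Y_d]$, of degree at most $D$ in each variable and with coefficients of absolute value less than $2^D$, such that the series
\[
\Phi_i\coloneqq b_i^D\,P(f_{i,0}/b_i,f_{i,1},\ldots,f_{i,d})
\]
satisfy $\|\Phi_i\|_p\leq1$ and $\|\Phi_i\|_1\leq\exp(-cD^{(d+2)/(d+1)})$ for all $i$.
\end{Lem}
\begin{proof}
The first bound holds for every integral $P$ of the given degree.
It says that the coefficient of $w^\alpha$ in $\Phi_i$ lies in $p^{|\alpha|}\cO_L$.
So there are at most $\exp(CM^{d+1})$ possibilities for the tuple $(\Phi_i)$ modulo $p^M$.
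There are at least $2^{D^{d+2}}$ polynomials of the given degree with coefficients in $\{0,\ldots,2^D-1\}$.
For $M=\lfloor cD^{(d+2)/(d+1)}\rfloor$ two of them give the same tuple modulo $p^M$, and we take their difference.
\end{proof}
For such a polynomial and algebraic numbers $y_0,\ldots,y_d$ one has
\begin{equation}\label{eq: heightP}
h(P(y_0,\ldots,y_d))\leq CD\,\bigl(1+h(y_0)+\cdots+h(y_d)\bigr).
\end{equation}

\begin{Lem}\label{lem: schwarz}
Let $\Phi$ be analytic on $\BB^m(p)$ with $\|\Phi\|_p\leq1$, and let $\Sigma\subseteq\cO_{\C_p}$ be a set with $R$ elements.
If $\Phi$ vanishes on $\Sigma^m$, then $\|\Phi\|_1\leq p^{-R}$.
\end{Lem}
\begin{proof}
Put $\omega(a)\coloneqq\prod_{s\in\Sigma}(a-s)$, so that $\|\omega\|_p=p^R$ and $\|\omega\|_1=1$.
Successive Weierstrass division gives $\Phi=\sum_k \Psi_k\,\omega(a_k)+\Psi_0$, where $\|\Psi_k\|_p\leq p^{-R}$ for $1\leq k\leq m$ and $\Psi_0$ is a polynomial of degree less than $R$ in each variable.
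As $\Psi_0$ vanishes on $\Sigma^m$, it is zero.
\end{proof}

\subsubsection{Tate curves.}
Let $A/\Q$ be an elliptic curve with split multiplicative reduction at $p$.
Write $\tau_A\colon\Gm\to A$ for its Tate uniformization, with kernel generated by $q_A\in p\Z_p$.
The following is a weak form of the Schneider--Lang theorem on $p$-adic one-parameter subgroups (cf.~\cite{Bertrand}).
We include the short proof.

\begin{Pro}\label{pro: tate}
The group $\Lambda_A\coloneqq\{\alpha\in\Qbar^\times\mid\tau_A(\alpha)\in A(\Qbar)\}$ has rank at most $7$.
\end{Pro}
\begin{proof}
Otherwise $\Lambda_A$ contains multiplicatively independent elements $\alpha_1,\ldots,\alpha_7$ of absolute value $1$.
After passing to powers, they lie in $1+p^2\cO_{\C_p}$.
Let $t$ be the pullback under $\tau_A$ of the formal parameter $-x/y$ of a minimal Weierstrass equation.
It is a nonconstant meromorphic function on $\Gm$ whose expansion at $1$ lies in $\Z_p[\![\alpha-1]\!]$.
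Since $t(q_A\alpha)=t(\alpha)$, the functions $\alpha$ and $t(\alpha)$ are algebraically independent.

Substitute $\alpha=1+p^2w$ and apply Lemma \ref{lem: siegel} with $d=1$ and $b=1$.
This gives a nonzero series $\Phi=P(\alpha,t(\alpha))$ with $\|\Phi\|_1=p^{-M}$, where $M\geq cD^{3/2}$.
Let $N$ be the least integer with $N^7>M$.
By Lemma \ref{lem: schwarz}, the value $\beta$ of $\Phi$ at some $\alpha=\prod\alpha_i^{k_i}$ with $0\leq k_i<N$ is nonzero.
The numbers $\alpha$ and $t(\alpha)$ lie in a fixed number field and have height at most $CN^2$.
The product formula and \eqref{eq: heightP} give
\[
M\leq Ch(\beta)\leq CDN^2\leq CM^{2/3+2/7},
\]
which is false for large $D$.
\end{proof}

\subsection{Period maps}\label{sec: periods}

\subsubsection{The Kuga--Satake construction.}
Let $\Cl(V)$ be the Clifford algebra, with $v^2=q(v)$, and let $\ast$ be the anti-involution that fixes $V$.
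The form $\mathrm{Tr}(ab^\ast)$ on $\Cl(V)$ is positive definite, and left multiplication by a vector is self-adjoint for it.
By the four squares theorem, the sum of four copies of this form is isometric to the standard form on $\Q^\nu$, where $\nu=2^{n+2}$.
We obtain an embedding $\Cl(V)\subseteq\Mat_\nu(\Q)$ under which vectors become symmetric matrices.

Let $A_0$ be the $\nu$-th power of a supersingular elliptic curve over $\overline{\mathbb{F}}_p$, with the product polarization.
Then $\Cl(V)\subseteq\End^0(A_0)$, and $S(\Q)$ acts on $A_0$ by quasi-isogenies that respect the polarization.
Let $\DD$ be the covariant Dieudonn\'e module of $A_0$, tensored with $\C_p$.
If $z$ is a nonzero isotropic vector, then $z^2=0$, and $zz^-+z^-z=1$ for a suitable isotropic vector $z^-$.
Hence $z\DD=\ker(z)$ is a Lagrangian subspace, and it is the image of the even idempotent $zz^-$.
The map $z\mapsto z\DD$ is injective on lines and $S$-equivariant, so it embeds $Q$ in the Lagrangian Grassmannian of $\DD$.

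Let $\cM$ be the generic fibre of the Rapoport--Zink space of the polarized $p$-divisible group of $A_0$.
The period map $\pi$ sends a point of $\cM$ to its Hodge filtration in $\DD$.
It is \'etale and equivariant for the continuous action of $S(\Q_p)$ (see \cite[Chapter 5]{RZ}).
Its image is open, and over the image $\pi$ is a covering map in the sense of de Jong (see \cite[Sections 7 and 8]{Hartl}).
This means that each point of the image has an open neighbourhood whose preimage is a disjoint union of finite \'etale covers.
Put
\[
\cN\coloneqq\pi^{-1}(Q).
\]
This space is smooth of dimension $n-2$, and $\pi\colon\cN\to Q$ has the same properties.

\subsubsection{The image of the period map.}
The next lemma is a case of the comparison between admissibility and weak admissibility in \cite{CFS}; see also \cite[Appendix A]{Shen}.
We give the argument in the form needed here.

\begin{Lem}\label{lem: admissible}
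The image of $\pi\colon\cN\to Q$ contains $X_p$.
It also contains the isotropic lines of $V_0\otimes\C_p$ for every anisotropic plane $V_0\subseteq V_p$.
\end{Lem}
\begin{proof}
Let $\Omega/\C_p$ be complete and algebraically closed, and let $z\in Q(\Omega)$.
Assume that $z$ is not contained in $V'\otimes\Omega$ for any totally isotropic subspace $V'\subseteq V_p$.
This holds for both kinds of points in the statement.

We use the classification of vector bundles on the Fargues--Fontaine curve of $\Omega$ (see \cite{FF}).
Let $\cE\cong\cO(1/2)^\nu$ be the bundle attached to $A_0$, whose fibre at the point $\infty$ is $\DD\otimes\Omega$.
Let $\cF\subseteq\cE$ be the subsheaf of sections whose value at $\infty$ lies in the image of $z$.
By \cite[Theorem 6.2.1]{SW} it is enough to show that $\cF$ is trivial; a principally polarized lift is then obtained by choosing a self-dual lattice in the rational Tate module.

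Let $\varpi$ be a uniformizer of the completed local ring at $\infty$.
Over this ring, choose a hyperbolic pair $e,f$ in $V_p\otimes\cO$ such that $e$ lifts $z$.
Let $\cV$ be the modification of $V_p\otimes\cO$ that is spanned at $\infty$ by $\varpi^{-1}e$, $\varpi f$ and $\{e,f\}^\perp$.
It is a nondegenerate quadratic bundle, so it has degree $0$.

We claim that $\cV$ is trivial.
If not, let $\cS\neq0$ be its part of positive slope.
It is totally isotropic, because $\cS\otimes\cS$ has no nonzero map to $\cO$.
The subsheaf $\cS_0\coloneqq\cS\cap(V_p\otimes\cO)$ has colength at most one in $\cS$, and hence degree at least $0$.
Being contained in a trivial bundle, it has degree $0$ and equals $V'\otimes\cO$ for a subspace $V'\subseteq V_p$, which is totally isotropic.
Moreover $\cS\neq\cS_0$, so $\cS$ has a local section with a pole at $\infty$.
Its polar part spans $z$ and lies in $V'\otimes\Omega$, contrary to our assumption.

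Write $\Cl^\circ$ for the full Clifford algebra if $n$ is even and for the even Clifford algebra if $n$ is odd.
Then $\Cl^\circ(V_p)$ is central simple, so $\End(\cE)=\Cl^\circ(V_p)\otimes Z$, where $Z$ is its centralizer.
At $\infty$ we have $\cF=e\cE+\varpi\cE$, which shows that $\cV$ preserves $\cF$.
So does $Z$, as it commutes with $zz^-$.
We get a map from the trivial bundle $\Cl^\circ(\cV)\otimes Z$ to the endomorphism bundle of $\cF$.
It is an isomorphism away from $\infty$, and both sides have degree $0$, so it is an isomorphism.
Thus $\cF$ is semistable.
Since it has degree $0$, it is trivial.
\end{proof}

\subsection{Essential singularities}
A \emph{cell} of $Q$ is the complement of the tangent hyperplane section at a point of $Q(\Qbar)$.
It is an affine space, and its points are spanned by isotropic vectors $z(w)$ that are polynomials in the affine coordinates $w$, with algebraic coefficients.

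If $U$ is a closed polydisc in a cell, then $U\cap X_p$ is connected and contains the Gauss point.
Indeed, every point of $U$ is joined to the Gauss point by the standard path of increasing radii.
No nonzero polynomial vanishes at a point of this path other than the initial one, so the path stays in $X_p$ if it starts there.
Exhausting the cells by polydiscs, one sees that $X_p$ is connected too.

\begin{Pro}\label{pro: singular}
Let $J$ be a nonzero meromorphic function on $X_p$.
Suppose that $\Delta_\ell$ occurs in the divisor of $J$ for all $\ell$ in a sequence of anisotropic lines in $V_p$ that converges to an isotropic line $\xi$.
Let $y\in\cN$ be a point above $X_p$, and let $a_0,\ldots,a_r$ be meromorphic functions on the connected component of $y$ in $\cN$.
If
\begin{equation}\label{eq: relation}
\sum_{i=0}^r a_i\cdot(J\circ\pi)^i=0
\end{equation}
in a neighbourhood of $y$, then all $a_i$ vanish.
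\end{Pro}
\begin{proof}
Suppose not.
We may assume that $a_0a_r\neq0$ and $r\geq1$.
The relation holds on the whole connected component $\cN^0$ of $y$ in $\pi^{-1}(X_p)$.
By Lemma \ref{lem: admissible} and the covering property, $\cN^0$ maps onto $X_p$.

The space $\xi^\perp$ contains the orthogonal complement of a hyperbolic plane in $V_p$.
This complement contains an anisotropic plane: for $n\geq5$ because its dimension is at least $3$, and for $n=4$ because $V$ is nonsplit.
By Lemma \ref{lem: admissible}, the image of $\pi$ therefore contains a $\C_p$-point of $H_\xi$.
Choose a closed polydisc $U$ around this point, inside a cell, whose preimage is a disjoint union of finite \'etale covers.

Lift the Gauss point of $U$ to $\cN^0$, and let $U'$ be the component of $\pi^{-1}(U)$ that contains the lift.
It is a smooth connected affinoid.
After clearing denominators, the $a_i$ are analytic on $U'$.
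Let $Y$ be the component of $U'\cap\pi^{-1}(X_p)$ that contains the lift.
Then $Y$ lies in $\cN^0$ and maps onto the connected space $U\cap X_p$.
By \eqref{eq: relation}, the functions $a_r\cdot(J\circ\pi)$ and $a_0/(J\circ\pi)$ are integral over the analytic functions on $Y$, so they are analytic.
Hence the norm $\beta\in\cO(U)$ of $a_0a_r$ is a nonzero function that vanishes on $\Delta_\ell\cap U$ for every $\ell$ in our sequence.

The equation of $H_\xi$ is a nonzero nonunit of the Tate algebra $\cO(U)$.
This condition is open, so $H_\ell$ meets $U$ for all $\ell$ close to $\xi$.
For such $\ell$, choose an irreducible component $Z_\ell$ of $H_\ell\cap U$ and a point $\eta_\ell$ in its Shilov boundary.
The quadric $H_\ell$ is smooth of positive dimension, so it is irreducible and lies in no other hyperplane.
The point $\eta_\ell$ is Zariski dense both in $Z_\ell$ and in $H_\ell$.
In particular it lies in $X_p$.
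Thus $\beta$ vanishes at $\eta_\ell$, and hence on $Z_\ell$.
But the $Z_\ell$ are infinitely many distinct hypersurfaces in $U$, which contradicts $\beta\neq0$.
\end{proof}

\section{Special values}
Let $K\subseteq S(\A^p)$ be a compact open subgroup and put $\Gamma\coloneqq S(\Q)\cap K$.
This is a Zariski dense, discrete and cocompact subgroup of $S(\Q_p)$.
By strong approximation, $S(\A^p)=K\cdot S(\Q)$.
A \emph{Kudla--Millson divisor} is a finite sum of divisors
\[
\sum_{v\in V,\ q(v)=m}\phi(v)\,\Delta_{\Q v},
\]
where $m>0$ and $\phi$ is a $K$-invariant $\Z$-valued Schwartz function on $V\otimes\A^p$.
A \emph{rigid meromorphic cocycle} is a nonzero $\Gamma$-invariant meromorphic function on $X_p$ whose divisor is of this kind.
A point of $X_p(\C_p)$ is \emph{special} if it is fixed by a maximal torus of $\SO(V)$ defined over $\Q$.

\subsection{Analytic cocycles}
In this section $n=4$.

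\begin{Thm}\label{thm: transcendence}
Let $V$ be positive definite of dimension $4$, isotropic and nonsplit at $p$.
For a suitable $\Gamma$ there is a rigid meromorphic cocycle $J$ with trivial divisor, defined over a quadratic extension of $\Q_p$, whose values at special points generate a subgroup of infinite rank in $\C_p^\times/\Qbar^\times$.
\end{Thm}

\subsubsection{Shimura curves.}
Let $F$ be the real quadratic field given by the discriminant of $V$, with conjugation $a\mapsto a'$.
Then $F_p\coloneqq F\otimes\Q_p$ is a field.
Choose a ternary subspace of $V$ that is isotropic at $p$, and let $B$ be its even Clifford algebra.
This is a definite quaternion algebra over $\Q$, and we fix an isomorphism $B\otimes\Q_p\cong\Mat_2(\Q_p)$.
Up to scaling,
\[
V=\{b\in B\otimes F\mid b'=\bar b\}
\]
with the reduced norm.
The group $S$ is the norm one group of $B\otimes F$, and $g$ acts by $b\mapsto gb(g')^{-1}$.
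Put $\cH\coloneqq\mathbb{P}^1\setminus\mathbb{P}^1(F_p)$.
By \cite[Section 1.3.2]{GS}, there is an isomorphism over $F_p$
\[
X_p\cong\cH\times\cH,\qquad g(z_1,z_2)=(gz_1,g'z_2).
\]

Fix an order in $B$ and extend it to $\cO_F$.
For $N$ prime to $p$, let $K_N\subseteq(B\otimes F\otimes\A^p)^\times$ be the group of units of the completed order that are congruent to a scalar modulo $N$.
Let $\Gamma_N\subseteq\PGL_2(F_p)$ be the image of the group of elements in $(B\otimes F)^\times\cap K_N$ whose reduced norm is a unit at $p$.
It is stable under $\gamma\mapsto\gamma'$.
We take $N$ sufficiently divisible, so that $\Gamma_N$ is torsion-free.

Let $B^\dagger$ be the quaternion algebra over $F$ obtained from $B\otimes F$ by changing the invariants at $p$ and at one real place.
By Cherednik's theorem (see \cite{Cherednik} and \cite{Varshavsky}),
\[
\cC_N\coloneqq\Gamma_N\backslash\cH
\]
is a geometric component of the Shimura curve of $B^\dagger$ with level $K_N$ away from $p$ and maximal level at $p$.
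The identification commutes with Hecke correspondences.
It takes the fixed points of a quadratic extension $F_1/F$ embedded in $B\otimes F$ to points with complex multiplication by $F_1$.
We need two standard consequences of Shimura's reciprocity law.
These points are defined over the maximal abelian extension of $F_1$.
Moreover, only finitely many of them have degree below a given bound, since the class numbers of the orders of $F_1$ tend to infinity.

For a function $\theta$ on $\cH$ defined over $F_p$, let $\theta'$ be the function obtained by conjugating its coefficients.

\begin{Lem}\label{lem: theta}
There are an elliptic curve $A/\Q$ with split multiplicative reduction at $p$, a level $N$, a homomorphism $\kappa\colon\Gamma_N\to\Z$ and an invertible analytic function $\theta$ on $\cH$, defined over $F_p$, such that
\begin{equation}\label{eq: theta}
\theta(\gamma z)=q_A^{\kappa(\gamma)}\theta(z)\quad\mbox{for all}\ \gamma\in\Gamma_N,
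\end{equation}
and such that $\theta/\theta'$ is not constant.
\end{Lem}
\begin{proof}
Let $a$ be $p$ times the discriminant of $B$, and let $A$ be the curve $y^2+xy=x^3+a$.
It is semistable, with split multiplicative reduction at all primes dividing $a$, and it is modular by \cite{Wiles}.
The base change to $F$ of its automorphic representation is cuspidal, has trivial central character, and is Steinberg at all finite places where $B^\dagger$ ramifies.
So it has a Jacquet--Langlands transfer to $B^\dagger$, which has a vector fixed by the maximal compact subgroup at $p$.
By the Eichler--Shimura construction and Faltings' isogeny theorem, a Shimura curve of $B^\dagger$ with maximal level at $p$ has a component that maps onto $A$ (see \cite[Section 3.2]{YZZ}).
After a Hecke translation and a change of $N$, we may assume that this component is $\cC_N$.

As $\cH$ is contractible, the map $\cH\to A$ lifts along $\tau_A$ to a nonconstant invertible function $\theta$, and \eqref{eq: theta} holds.
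By van der Put's theorem \cite[Theorem 2.7.11]{FvdP}, the group of invertible functions on $\cH$ modulo constants does not depend on the base field.
So we may scale $\theta$ to be defined over $F_p$.

Suppose that $\theta/\theta'$ is constant.
The stabilizer of $d\theta/\theta$ in $\SL_2(F_p)$ is closed, and the $\C_p$-span of its Lie algebra in $\mathfrak{sl}_2(\C_p)$ is normalized by $\Gamma_N$.
This span is not all of $\mathfrak{sl}_2(\C_p)$, since no nonzero differential is invariant under all infinitesimal M\"obius transformations.
By Zariski density it is zero, so the stabilizer is discrete.
Choose $g\in S(\Q)$ close to $1$ with $g\neq g'$.
Then $g(g')^{-1}$ does not fix $d\theta/\theta$, and so $(\theta\circ g)/(\theta\circ g)'$ is not constant.
Replace $\theta$ by $\theta\circ g$ and $N$ by a suitable multiple.
\end{proof}

\subsubsection{The counterexample.}
\begin{proof}[Proof of Theorem \ref{thm: transcendence}]
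Take $K\coloneqq K_N\cap S(\A^p)$ and put
\[
J(z_1,z_2)\coloneqq\frac{\theta(z_1)}{\theta'(z_2)}.
\]
Because $q_A\in\Q_p$, conjugating \eqref{eq: theta} gives $\theta'(\gamma'z)=q_A^{\kappa(\gamma)}\theta'(z)$.
Hence $J$ is a $\Gamma$-invariant invertible function on $X_p$.

Choose an imaginary quadratic field $F_0\subseteq B$ such that $F_0\otimes\Q_p$ is a field different from $F_p$.
Let $z_0$ be a fixed point of $F_0^\times$, which then lies in $\cH$.
The norm one torus of $F_1\coloneqq F_0\otimes F$ over $F$ is a maximal torus of $S$ that fixes $(z_0,z_0)$.
Let $\mathcal{Z}$ be the orbit of $z_0$ under the norm one group of $B$.
Then $(z,z)$ is special for every $z\in\mathcal{Z}$.
The image of $\mathcal{Z}$ in $\cC_N$ consists of points with complex multiplication by $F_1$.
It is infinite, because $\mathcal{Z}$ accumulates at $z_0$.

Since $\Gamma_N$ is stable under conjugation, the formula
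\[
\psi(z)\coloneqq\tau_A\bigl(J(z,z)/J(z_0,z_0)\bigr)
\]
defines a morphism $\psi\colon\cC_N\to A$.
It is nonconstant by Lemma \ref{lem: theta}.
It sends the algebraic point $z_0$ to the origin, so it comes from a homomorphism on the Jacobian and is defined over $\Qbar$.
Therefore $\psi(\mathcal{Z})\subseteq A(k^{\mathrm{ab}})$ for every large enough number field $k$.

Let $G\subseteq\C_p^\times$ be generated by the numbers $J(z,z)/J(z_0,z_0)$ with $z\in\mathcal{Z}$, and suppose that its image in $\C_p^\times/\Qbar^\times$ has finite rank.
We have $G\cap\Qbar^\times\subseteq\Lambda_A$, so $G$ has finite rank by Proposition \ref{pro: tate}.
We now argue as in \cite{NS} and \cite{BuP}.
Enlarge $k$ so that every point of $\psi(\mathcal{Z})$ has a nonzero multiple in $A(k)$.
Two conjugates over $k$ of such a point then differ by a torsion point of $A(k^{\mathrm{ab}})$.
The curve $A$ has no complex multiplication, so there are only finitely many of these torsion points by Serre's open image theorem \cite{Serre}.
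Thus the points of $\psi(\mathcal{Z})$ have bounded degree.
As $\psi$ is finite, we obtain infinitely many points of bounded degree on $\cC_N$ with complex multiplication by $F_1$, which is impossible.
\end{proof}

\begin{Rem}
The function $J$ is invariant under a congruence subgroup of $\SO(V)$, as required in \cite{DGL}.
Indeed, the elements of a deep enough congruence subgroup have trivial spinor norm, and their lifts lie in $K$ because $K$ contains the local centres.
On the other hand, the nontrivial element of $\Gal(F_p/\Q_p)$ exchanges the two factors of $X_p$ and sends $J$ to $J^{-1}$, so $J$ is not defined over $\Q_p$.
\end{Rem}

\subsection{The reciprocity law}\label{sec: reciprocity}
We return to arbitrary $n$ and fix a special point $x$, with torus $T$.
The line $x$ is a weight space of $T$.
Its field of definition $E\subseteq\Qbar$, the reflex field, is a CM field.
The smallest rational subspace $W\subseteq V$ with $x\subseteq W\otimes\C_p$ is a one-dimensional $E$-vector space, where $E$ acts on $x$ through the inclusion $E\subseteq\C_p$.
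Letting it act trivially on $W^\perp$, we view the norm one torus of $E$ over its totally real subfield as a subtorus of $T$.

For a large enough number field $k\supseteq E$, class field theory gives a continuous homomorphism
\[
\rho\colon\Gal(\Qbar/k)\too T(\A^p)\quad\mbox{with}\quad
\rho(\Art_k(s))=\mathrm{N}_{k/E}(s)\big/\overline{\mathrm{N}_{k/E}(s)}
\]
for all $s$ in an open subgroup of $\widehat{\cO}_k^\times$.
Here the component at $p$ is dropped, and $\Art_k$ sends uniformizers to arithmetic Frobenius elements.
Two such homomorphisms agree on an open subgroup.
For $g\in S(\Q)$ and $\sigma\in\Gal(\Qbar/k)$, strong approximation provides an element
\begin{equation}\label{eq: gsigma}
g_\sigma\in S(\Q)\cap K\rho(\sigma)g\rho(\sigma)^{-1},
\end{equation}
unique up to left multiplication by $\Gamma$.

We say that a cocycle $J$ \emph{satisfies the reciprocity law at $x$} if the following holds for some number field $k$.
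Whenever $gx$ is off the divisor of $J$, so is $g_\sigma x$, the value $J(gx)$ is algebraic, and
\begin{equation}\label{eq: reciprocity}
\sigma(J(gx))=J(g_\sigma x)\quad\mbox{for all}\ \sigma\in\Gal(\Qbar/k).
\end{equation}
This property persists if $K$ is shrunk or $k$ is enlarged.
The next lemma shows that it is exactly the law obeyed by classical modular functions.

Fix a symplectic basis of the prime-to-$p$ Tate module of $A_0$.
It gives an embedding $\GSpin(V)(\A^p)\subseteq\GSp_{2\nu}(\A^p)$.
Let $K'$ be a principal congruence subgroup of the latter group, of level at least $3$, and shrink $K$ so that $K\subseteq K'$.
Let $\cA$ be the Siegel moduli scheme of level $K'$ over $\Z_{(p)}$.
The uniformization map of \cite[Chapter 6]{RZ},
\[
\cM\times\GSp_{2\nu}(\A^p)/K'\too\cA_{\C_p}^{\mathrm{an}},\qquad(y,b)\longmapsto[y,b],
\]
is \'etale and satisfies $[gy,gb]=[y,b]$ for $g\in S(\Q)$.
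Put $u(y)\coloneqq[y,1]$.
Then $u$ is $\Gamma$-invariant.
By Lemma \ref{lem: admissible} we may fix a point $\tilde x\in\cN$ above $x$.

\begin{Lem}\label{lem: CM}
For $k$ large enough and all $g\in S(\Q)$, the following holds.
\begin{enumerate}[(a)]
\item\label{CMa} The point $u(g\tilde x)$ is algebraic, and $\sigma(u(g\tilde x))=u(g_\sigma\tilde x)$ for all $\sigma\in\Gal(\Qbar/k)$.
\item\label{CMb} There is a finite extension $L/\Q_p$ containing $k$ such that $\rho$ is trivial on $\Gal(\Qbar_p/L)$.
\item\label{CMc} Let $j$ be a regular function on an affine open subset of $\cA_\Q$. If $u(g\tilde x)$ lies in this subset, then $h(j(u(g\tilde x)))\leq C\log\Ht(g)$, with $C$ independent of $g$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\tilde A$ be the polarized abelian variety given by $u(\tilde x)$.
Let $\tilde T\subseteq\GSpin(V)$ be the preimage of $T$.
Enlarge it to a maximal torus of the group of quasi-isogenies of $A_0$ that respect the polarization up to a scalar.
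The commutant of this torus in $\End^0(A_0)$ is a CM algebra $\mathcal{R}$ of dimension $2\nu$.

Let $e$ be the idempotent $zz^-$, where $z$ spans $x$ and $z^-$ spans the opposite weight space.
Then $\mu(t)\coloneqq e+t(1-e)$ is a cocharacter of $\tilde T$.
So $\mathcal{R}$ commutes with $e$ and preserves the Hodge filtration $e\DD$.
By Serre--Tate and Grothendieck--Messing theory, $\mathcal{R}$ lifts to $\End^0(\tilde A)$.
Thus $\tilde A$ has complex multiplication, with type given by $\mu$, and is defined over a number field $k$.

Let $\tilde\rho$ be the Galois action on its prime-to-$p$ Tate module.
By the main theorem of complex multiplication \cite[Theorem 11]{ST}, the element $\tilde\rho(\Art_k(s))$ is the inverse of the reflex norm of $s$ with respect to $\mu$, for all $s$ in an open subgroup of $\widehat{\cO}_k^\times$.
Conjugation by $\mu(t)$ multiplies $z$ by $t^{-1}$ and $z^-$ by $t$, and fixes their orthogonal complement.
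After enlarging $k$, it follows that $\tilde\rho$ takes values in $\tilde T(\A^p)\cap K'$ and lifts $\rho$.
Now $u(g\tilde x)=[\tilde x,g^{-1}]$ is algebraic, and
\[
\sigma[\tilde x,g^{-1}]=[\tilde x,\tilde\rho(\sigma)g^{-1}]=[\tilde x,\tilde\rho(\sigma)g^{-1}\tilde\rho(\sigma)^{-1}]=[\tilde x,g_\sigma^{-1}].
\]
This proves \eqref{CMa}.

Over a large enough $L$, the variety $\tilde A$ has good reduction and the Frobenius of the reduction is a rational integer, because the reduction is supersingular.
So $\tilde\rho$ is scalar on $\Gal(\Qbar_p/L)$, which gives \eqref{CMb}.

Finally, the abelian variety underlying $[\tilde x,g^{-1}]$ is linked to $\tilde A$ by an isogeny of degree at most $\Ht(g)^C$.
Its Faltings height is therefore at most $C\log\Ht(g)$ by \cite[Lemma 5]{Faltings}.
The comparison between the Faltings height and a Weil height on the moduli space (see \cite{Pazuki}) gives \eqref{CMc}.
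\end{proof}

\subsection{Heights}

\subsubsection{Charts.}
Put $d\coloneqq n-2$.
We first cover the orbit of $\tilde x$, modulo $\Gamma$, by finitely many polydiscs.

\begin{Lem}\label{lem: charts}
There are an integer $m$, finitely many affinoid domains $U_i\cong\BB^d(p)$ in $\cN$ with $\tilde x\in U_1$, and rational maps $\varphi_i$ over $\Q$ from affine $m$-space to $S$, with the following properties.
\begin{enumerate}[(a)]
\item The map $\pi$ identifies $U_i$ with a polydisc in a cell, contained in $X_p$. The coordinates of $U_i$ are affine coordinates of the cell, defined over $\Qbar$. The set $u(U_i)$ reduces to a single closed point of $\cA$.
\item The map $\varphi_i$ is regular on $\BB^m(p)$. There is an analytic map $\psi_i\colon\BB^m(p)\to\BB^d(1)\subseteq U_i$, submersive at $0$, with $\psi_i(a)=\varphi_i(a)\tilde x$ for all $a\in\Z_p^m$.
\item The sets $\Gamma\varphi_i(\Z_p^m)$ cover $S(\Q_p)$.
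\end{enumerate}
\end{Lem}
\begin{proof}
The group $S$ is unirational over $\Q$ by \cite[Theorem 18.2]{Borel}.
So there is a rational map $\varphi$ from some affine $m$-space to $S$ that is regular and submersive at $0$, with $\varphi(0)=1$.
Let $s\in S(\Q_p)$.
Since $\pi$ is \'etale, $s\tilde x$ has a neighbourhood $U$ as in (a), and we may choose the coordinates so that $s\tilde x\in\BB^d(1)$.
For a large integer $e$ and all $g$ close to $s$, the map $a\mapsto g\varphi(p^ea)x$ sends $\BB^m(p)$ into $\pi(\BB^d(1))$.
By continuity we may also assume that $g\varphi(p^ea)\tilde x\in U$ for all $a\in\Z_p^m$.
Then (b) holds for the map $a\mapsto g\varphi(p^ea)$, because $\pi$ is equivariant and $S$ acts transitively on $Q$.

The set $\varphi(p^e\Z_p^m)$ contains an open subgroup of $S(\Q_p)$.
By weak approximation we can choose $g\in S(\Q)$ so close to $s$ that $g\varphi(p^e\Z_p^m)$ is a neighbourhood of $s$.
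Finitely many of these neighbourhoods cover the compact space $\Gamma\backslash S(\Q_p)$, and we include the one for $s=1$.
\end{proof}

\subsubsection{The lower bound.}
\begin{Thm}\label{thm: heights}
Let $V$ be positive definite and isotropic at $p$.
Assume that $n\geq5$, or that $n=4$ and $V$ is nonsplit at $p$.
Let $J$ be a rigid meromorphic cocycle with nonzero divisor, and let $x$ be a special point.
If $J$ satisfies the reciprocity law at $x$, then there is a $\delta>0$ such that
\[
h(J(gx))\geq\Ht(g)^\delta
\]
for infinitely many $g\in S(\Q)$ with $gx$ off the divisor of $J$.
\end{Thm}
\begin{proof}
We write $J$ also for $J\circ\pi$.

\emph{Step 1: independent functions.}
The scheme $\cA$ is quasi-projective, so the reductions of the sets $u(U_i)$ lie in one affine open subscheme.
The pullbacks under $u$ of its regular functions are analytic and bounded by $1$ on every $U_i$.
As $u|_{\cN}$ is an immersion at $\tilde x$, there are $d$ such pullbacks $j_1,\ldots,j_d$ with independent differentials at $\tilde x$.
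They are meromorphic on the component of $\tilde x$ in $\cN$.

Let $v\in V$ be a vector such that $\Delta_{\Q v}$ occurs in the divisor of $J$.
The orbit $\Gamma v$ is infinite, lies in a $\Z[1/p]$-lattice, and consists of vectors of the same length.
Since $V$ is definite, it meets every compact subset of $V_p$ in a finite set.
So the lines $\Q_p\gamma v$ accumulate at an isotropic line.
By Proposition \ref{pro: singular}, the functions $J,j_1,\ldots,j_d$ are algebraically independent on $U_1$.

\emph{Step 2: a finite field of coefficients.}
Only finitely many components of the divisor of $J$ meet $U_i$.
Let $b_i$ be a product of their equations $\langle v,z(w)\rangle$, each occurring at least once, and of a power of $p$, such that $b_i$ and $f_i\coloneqq b_iJ$ are analytic and bounded by $1$ on $U_i$.
Thus $b_i$ is a polynomial with algebraic coefficients, and its zeros in $U_i$ form the support of the divisor of $J$.

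Take $k$ so large that both \eqref{eq: reciprocity} and Lemma \ref{lem: CM} hold.
Enlarge the field $L$ of Lemma \ref{lem: CM}\eqref{CMb} so that the coordinates of the $U_i$ and the $b_i$ are defined over it.
For $\sigma\in\Gal(\Qbar_p/L)$ we may take $g_\sigma=g$.
Let $f$ be one of the functions $f_i,j_1,\ldots,j_d$ on $U_i$.
The points of $\psi_i(\Z^m)$ have coordinates in $L$.
By \eqref{eq: reciprocity} and Lemma \ref{lem: CM}\eqref{CMa}, the value of $f$ at such a point lies in $L$ whenever $b_i$ does not vanish there.
Hence $b_i\cdot(f^\sigma-f)$ vanishes on $\psi_i(\Z^m)$, where $\sigma$ acts on the coefficients.
Its pullback under $\psi_i$ is zero by Lemma \ref{lem: schwarz}.
As $\psi_i$ is submersive at $0$, we get $f^\sigma=f$.
By the Ax--Sen--Tate theorem, $f$ has coefficients in $L$.

\emph{Step 3: the auxiliary function.}
For large $D$, Lemma \ref{lem: siegel} gives a polynomial $P$ and functions
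\[
\Phi_i=b_i^D\,P(J,j_1,\ldots,j_d)\in\cO(U_i).
\]
By Step 1, $\Phi_1\circ\psi_1$ is not zero.
So there is a real number $M$ with
\begin{equation}\label{eq: M}
p^{-M}=\max_i\|\Phi_i\circ\psi_i\|_1,\qquad\mbox{and}\qquad M\geq cD^{n/(n-1)}.
\end{equation}
Let $i$ be an index at which the maximum is attained.
The function $(b_i\Phi_i)\circ\psi_i$ is bounded by $1$ on $\BB^m(p)$.
Its norm on $\BB^m(1)$ is at least $p^{-M-C}$, since the Gauss norm is multiplicative.
By Lemma \ref{lem: schwarz}, it is nonzero at some $a\in\Z^m$ with entries between $0$ and $M+C$.
Put $g\coloneqq\varphi_i(a)\in S(\Q)$.
Then
\begin{equation}\label{eq: sizeg}
\Ht(g)\leq M^C,
\end{equation}
the point $gx$ is off the divisor of $J$, and
\[
\beta\coloneqq P\bigl(J(gx),j_1(g\tilde x),\ldots,j_d(g\tilde x)\bigr)
\]
is a nonzero algebraic number.
By \eqref{eq: heightP}, \eqref{eq: sizeg} and Lemma \ref{lem: CM}\eqref{CMc},
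\begin{equation}\label{eq: upper}
h(\beta)\leq CD\,\bigl(\log M+h(J(gx))\bigr).
\end{equation}

\emph{Step 4: all conjugates of $\beta$ over $k$ are small.}
Let $\sigma\in\Gal(\Qbar/k)$.
By Lemma \ref{lem: charts}(c), we can choose $g_\sigma$ in $\varphi_l(\Z_p^m)$ for some index $l$.
By \eqref{eq: reciprocity} and Lemma \ref{lem: CM}\eqref{CMa},
\[
\sigma(\beta)=\Phi_l(g_\sigma\tilde x)\cdot b_l(g_\sigma\tilde x)^{-D}.
\]
The first factor has absolute value at most $p^{-M}$ by \eqref{eq: M}.

To bound the second factor, note that the entries of $g_\sigma$ are bounded at $p$ by our choice, and at infinity because $S(\R)$ is compact.
Away from $p$, their denominators are at most $\Ht(g)^C$ by \eqref{eq: gsigma}, since $K$ and the image of $\rho$ are compact.
Hence $\Ht(g_\sigma)\leq M^C$, uniformly in $\sigma$.
It follows that $b_l(g_\sigma\tilde x)$ is a nonzero element of a fixed number field, of height at most $C\log M$.
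Its absolute value is therefore at least $M^{-C}$, and
\[
|\sigma(\beta)|\leq p^{-M}M^{CD}\quad\mbox{for all}\ \sigma\in\Gal(\Qbar/k).
\]
This bound holds for at least a proportion $1/[k:\Q]$ of the embeddings of $k(\beta)$ into $\C_p$.
Consequently
\begin{equation}\label{eq: lower}
h(\beta)=h(\beta^{-1})\geq\frac{M\log p-CD\log M}{[k:\Q]}.
\end{equation}

\emph{Step 5: conclusion.}
By \eqref{eq: M} we have $D\leq CM^{(n-1)/n}$.
Comparing \eqref{eq: upper} and \eqref{eq: lower} gives
\[
h(J(gx))\geq cM^{1/n}-C\log M.
\]
As $D$ tends to infinity, so does $M$.
We thus obtain infinitely many elements $g$ with $h(J(gx))\geq M^{1/(2n)}$, and \eqref{eq: sizeg} completes the proof.
\end{proof}

\begin{Rem}
The hypothesis on $V$ enters through the anisotropic plane in $\xi^\perp$ that was used in Proposition \ref{pro: singular}.
Such a plane fails to exist exactly when $n=3$, or $n=4$ and $V$ is split at $p$.
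These are the two cases in which the cocycles are modular functions on a Shimura variety, so the hypothesis cannot be weakened.
\end{Rem}

\end{document}
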